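\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\CA{{\mathcal A}}
\def\CB{{\mathcal B}}
\def\CC{{\mathcal C}}
\def\CD{{\mathcal D}}
\def\CE{{\mathcal E}}
\def\CH{{\mathcal H}}
\def\CR{{\mathcal R}}
\def\CS{{\mathcal S}}
\def\one{\mathbf{1}}
\def\<{\langle}
\def\>{\rangle}
\def\eps{\varepsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\title{Two-sided estimates of the cut-off resolvent in the unphysical sheet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare two truncations of the continued resolvent of a long range semiclassical ``black box'' operator, one on a ball $\{|x|<R\}$ and one on a distant ring $\{a<|x|<b\}$. Bony and Petkov bounded the first by the second for $|\im z|\lesssim h|\ln h|$. We prove their estimate on every compact subset of the sector reached by complex distortion, we find the asymptotically optimal exponent, and we prove the converse inequality. With $\gamma=|\im\sqrt z|/h$, the norm on the ball, increased by $|\im z|^{-1}$, is comparable to $(1+\gamma^{-1})e^{(2+o(1))(R-b)\gamma}$ times the norm on the ring. The converse holds outside an exponentially thin strip, which cannot be removed for a general black box. Resonant states satisfy analogous two-sided bounds. Nothing is assumed about the trapped set.
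\end{abstract}

\maketitle

\section{Introduction}\label{s1}

This paper is about the way in which the norm of the cut-off resolvent depends on the cut-off, below the real axis. Let $\CR(z)$ be the meromorphic continuation of $(P-z)^{-1}$ from the upper half-plane, where $P$ is a semiclassical ``black box'' operator in dimension $n\geq1$. With $B(R)=\{|x|<R\}$ and $\CC_{a,b}=\{a<|x|<b\}$, we set
\[
N_R(z)=\big\|\one_{B(R)}\CR(z)\one_{B(R)}\big\|,\qquad N_{a,b}(z)=\big\|\one_{\CC_{a,b}}\CR(z)\one_{\CC_{a,b}}\big\|.
\]
The first norm sees the trapped set, whereas the second one governs scattering quantities. For large $a$, Bony and Petkov \cite[Theorem 1.2]{BP} proved that
\begin{equation}\label{BP}
N_R(z)\leq C\frac{h}{|\im z|}e^{C|\im z|/h}N_{a,b}(z)\qquad\text{for }z\in[E_0,E_1]-i\,]0,Mh|\ln h|].
\end{equation}
This inequality allows one to transfer lower bounds from the trapped set to distant rings, as in Dyatlov and Waters \cite{DW}. We show that it holds far beyond the logarithmic strip and that, with the right exponent, it is an equivalence.

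Let us recall some related results. On the real axis, Burq \cite{Bu02} and Cardoso and Vodev \cite{CV} showed that $N_{a,b}\lesssim h^{-1}$ for elliptic differential operators. Datchev and Jin \cite{DJ} proved that the radius needed for this may be arbitrarily large compared to the support of the perturbation. Other comparisons are due to Datchev \cite{Da} (near the real axis, for polynomially bounded resolvents), to Bony, Fujii\'e, Ramond and Zerzeri \cite[Proposition D.1]{BFRZ} (truncated and distorted resolvents) and to Bony, Michel and Ramond \cite{BMR} (truncated and weighted resolvents). For obstacles in odd dimension, Petkov and Stoyanov \cite{PS} bounded the cut-off resolvent in the lower half-plane by the scattering matrix. For compactly supported perturbations, the range of \eqref{BP} can be enlarged by running the proof of \cite{BP} with the free resolvent. In the long range case that proof relies on an auxiliary non-trapping operator which is not globally analytic, and whose resolvent is controlled only in logarithmic strips. We know of no earlier result beyond these strips in that case.

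Our hypotheses are those of \cite{BP}, which follow Sj\"ostrand and Zworski \cite{SZ} and Sj\"ostrand \cite{Sj97,Sj01}. The operator $P$ is self-adjoint on $\CH=\CH_{R_0}\oplus L^2(\R^n\setminus B(R_0))$, and its domain $\CD$ does not depend on $h$. The exterior parts of the elements of $\CD$ form $H^2(\R^n\setminus B(R_0))$, and $\CD$ contains the functions of this space which vanish near $\partial B(R_0)$. The operator $\one_{B(R_0)}(P+i)^{-1}$ is compact. Outside $B(R_0)$, $P$ acts as a self-adjoint, uniformly elliptic operator
\[
Q=\sum_{|\alpha|\leq2}\big(a^0_\alpha(x)+ha^1_\alpha(x;h)\big)(hD_x)^\alpha ,
\]
with $a^0_\alpha,a^1_\alpha$ bounded in $C^\infty_b(\R^n)$ and $a^1_\alpha=0$ for $|\alpha|=2$. The coefficients have bounded holomorphic extensions to
\[
\Upsilon=\{x\in\C^n;\ |\im x|\leq\delta|\re x|,\ |\re x|\geq R_1\},
\]
and those of $Q+h^2\Delta$ tend to $0$ at infinity in $\Upsilon$, uniformly in $h$. No rate of decay is required. Cut-off functions are constant near $B(R_0)$.

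We fix $\theta_0\in\,]0,\pi/2[$ with $\tan\theta_0<\delta$. For $0<\theta\leq\theta_0$, let $P_\theta$ be the restriction of $P$ to the usual contour $\Gamma_\theta$, which is real on a large ball and equal to $e^{i\theta}\R^n$ near infinity. The resonances in $\Lambda_\theta=\{z\neq0;\ -2\theta<\arg z\leq0\}$ are the eigenvalues of $P_\theta$, and $\CR(z)$ agrees with $(P_\theta-z)^{-1}$ between cut-offs supported in that ball. Throughout the paper, $\Omega$ is a compact subset of $\Lambda_{\theta_0}$ and
\[
\gamma=\frac{|\im\sqrt z|}{h}.
\]
On $\Omega$, $\gamma$ is comparable to $|\im z|/h$. Our main result is the following.

\begin{theorem}\label{main}
There is $c>0$ such that, for every $\eps>0$, one can find $a_0$ with the following property. For all $a_0<a<b$ and $R>a_0$, there is $C>0$ such that
\begin{equation}\label{upper}
N_R(z)+\frac1{|\im z|}\leq C\Big(1+\frac1\gamma\Big)e^{(2(R-b)+\eps|R-b|)\gamma}N_{a,b}(z),
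\end{equation}
whenever $h$ is small enough and $z\in\Omega\setminus\R$ is not a resonance. If moreover $|\im z|\geq e^{-ca/h}$, then
\begin{equation}\label{lower}
N_R(z)+\frac1{|\im z|}\geq\frac1C\Big(1+\frac1\gamma\Big)e^{(2(R-b)-\eps|R-b|)\gamma}N_{a,b}(z).
\end{equation}
\end{theorem}

Thus the prefactor and the exponent are sharp for every operator $P$, and not merely for some example. The term $|\im z|^{-1}$ is needed in \eqref{lower}, since $N_R$ and $N_{a,b}$ are both of order $h^{-1}$ near the real axis when there is no trapping. The exponent is found only up to $\eps|R-b|$, with $a_0$ depending on $\eps$. We do not determine its exact value for fixed radii. Since $1+\gamma^{-1}\leq\gamma^{-1}e^{\gamma}$, we obtain in particular

\begin{corollary}
For $a$ large enough, \eqref{BP} holds for all $z\in\Omega\setminus\R$ which are not resonances, when $h$ is small enough.
\end{corollary}

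Two ingredients of the proof are of interest in themselves. The first one extends the exterior bound of Burq and Cardoso--Vodev below the real axis and to arbitrary black boxes.

\begin{proposition}\label{ext}
There are $c,a_0>0$ such that, for all $a_0<a<b$, $R>a_0$ and $\gamma_0>0$, there is $C>0$ with
\[
N_{a,b}(z)\leq\frac Ch+C\big(\gamma+e^{-ca/h}\big)N_R(z),
\]
whenever $h$ is small enough, $z\in\Omega$ is not a resonance and $0\leq\gamma\leq\gamma_0$.
\end{proposition}

The second one replaces the decaying lower bound $h^{-1}e^{-|\im z|/h}$ of \cite[Proposition 1.5]{BP} by a growing one.

\begin{proposition}\label{low}
For every $\eps>0$ there is $a_0$ such that, for all $a_0<a<b$, there is $C>0$ with
\[
N_{a,b}(z)\geq C^{-1}h^{-1}e^{(2-\eps)b\gamma},
\]
whenever $h$ is small enough and $z\in\Omega$ is not a resonance.
\end{proposition}

\begin{remark}\rm\label{rem}
$i)$ Suppose that, for each $R$, there is $C_0$ such that $N_R(z)\leq e^{C_0/h}$ when $|\im z|\leq e^{-C_0/h}$. This is Burq's bound \cite{Bu98,Bu02}. Then \eqref{lower} holds with no restriction on $\im z<0$, after increasing $a_0$. Indeed, use Proposition \ref{ext} with one fixed $R$ and with $a\geq C_0/c$. It gives $N_{a,b}\leq C/h$ for $|\im z|\leq e^{-ca/h}$, and \eqref{lower} follows in this strip.

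$ii)$ For a general black box some restriction is necessary. Let $n\geq2$ and let $W\in C_0^\infty(B(1))$ be radial with $\min W<0$. After rescaling, \cite[Theorem 1]{DJ} gives for each $1<a<b$ a constant $\mu$ such that $-h^2\Delta+\mu W$ satisfies $hN_{a,b}(E_h)\to\infty$ for some real $E_h\to1$. List the rings with rational radii, each one infinitely often. A diagonal choice of $\mu(h)$ then produces a black box $-h^2\Delta+\mu(h)W$ for which $hN_{a,b}$ is unbounded on the real axis as $h\to0$, for every ring. But \eqref{lower} without restriction would give $N_{a,b}\leq C/h$ there, by letting $\im z\to0$.
\end{remark}

We next consider resonant states, that is, solutions of $(P-z)u=0$ in the range of the residue of $\CR$ at a resonance $z$. We write $\|u\|_R=\|\one_{B(R)}u\|$ and $\|u\|_{a,b}=\|\one_{\CC_{a,b}}u\|$.

\begin{theorem}\label{states}
With the same quantifiers as in Theorem \ref{main}, every resonant state $u$ associated with a resonance $z\in\Omega\setminus\R$ satisfies
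\[
\|u\|_R\leq C\Big(1+\frac1\gamma\Big)^{1/2}e^{(R-b+\eps|R-b|)\gamma}\|u\|_{a,b}.
\]
If moreover $|\im z|\geq e^{-ca/h}$, then
\[
\|u\|_R\geq\frac1C\Big(1+\frac1\gamma\Big)^{1/2}e^{(R-b-\eps|R-b|)\gamma}\|u\|_{a,b}.
\]
\end{theorem}

In logarithmic strips and with an unspecified exponent, the first inequality is \cite[Theorem 1.7]{BP}. For $|\im z|\lesssim h$ and under further assumptions, the second one is due to Stefanov \cite{St} and to Bony and Michel \cite{BM}.

The paper is organized as follows. Section \ref{s2} contains weighted estimates in the manner of Agmon and of Combes and Thomas \cite{CT}. In Section \ref{s3} we continue solutions along complex dilations and rotations, with the optimal exponential loss. From this we deduce in Section \ref{s4} a radiation condition which holds on each large sphere. The idea of bounding the flux of an outgoing solution from below, up to an exponentially small error, is due to Burq \cite{Bu98,Bu02}. Here we need the sharp constant, and we need it for complex energies. Propositions \ref{ext} and \ref{low} are proved in Sections \ref{s5} and \ref{s6}, and the two theorems in Sections \ref{s7} and \ref{s8}. Section \ref{s9} treats obstacles.

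\section{Weighted estimates}\label{s2}

Dividing $P$ by $|z|$ and $h$ by $|z|^{1/2}$ preserves $\gamma$, and preserves the hypotheses uniformly for $z\in\Omega$. We therefore assume that
\[
z=e^{-2i\beta},\qquad0\leq\beta\leq\theta_1<\theta_0,\qquad\gamma=\frac{\sin\beta}{h},
\]
with $\theta_1$ depending only on $\Omega$. Note that $\gamma\geq1$ implies $\beta\geq h$.

We write $r=|x|$, and $[y]_r$ is the $L^2$ norm of $y$ on the sphere of radius $r$. Constants $C$ are independent of $h$, of $z$ and of the functions involved. Constants $C_*$ depend only on $n$, $\theta_0$ and $\theta_1$. We denote by $o(1)$ a quantity which tends to $0$, uniformly in $h$, $z$ and the angles, when the inner radius of the region under study tends to infinity.

Let $J$ be one of the antisymmetric matrices generating the rotations of the coordinate planes ($J=0$ if $n=1$). For $0\leq\theta\leq\theta_0$ and $|\sigma|\leq\sigma_0$, with $\sigma_0$ small, put
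\[
u_{\theta,\sigma}(x)=u(e^{i\theta}e^{i\sigma J}x).
\]
If $u$ is a holomorphic solution of $(Q-z)u=0$, then $L_{\theta,\sigma}u_{\theta,\sigma}=0$, where
\[
L_{\theta,\sigma}=-h^2\Delta+V_{\theta,\sigma}-e^{2it},\qquad t=\theta-\beta .
\]
We omit $\sigma$ when $\sigma=0$. The operator $V_0=Q+h^2\Delta$ is symmetric. By Cauchy's inequalities, the coefficients of $V_{\theta,\sigma}$ are $o(1)$, those of $V_\theta-V_0$ are $\theta\,o(1)$, and each derivative gains a factor $1/r$. Let $\chi_a(x)=\chi(x/a)$, where $0\leq\chi\leq1$ is smooth, vanishes on $B(1/2)$ and equals $1$ outside $B(1)$. We also use the operator on $\R^n$
\[
L_\theta^a=-h^2\Delta+\chi_aV_\theta\chi_a-e^{2it}.
\]

Let $\omega$ be real, bounded and Lipschitz. Suppose that $Ly=f$, where either $L=L^a_\theta$, or $L=L_{\theta,\sigma}$ and $\omega$ is supported far away. Testing against $\omega^2y$ and taking real parts gives Agmon's inequality
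\begin{equation}\label{agmon}
\|h\nabla(\omega y)\|^2\leq(\cos2t+o(1))\|\omega y\|^2+(1+o(1))\|yh\nabla\omega\|^2+2\|\omega f\|\|\omega y\|.
\end{equation}

For imaginary parts, write $Q=hD\cdot\mathbf AhD+\mathbf b\cdot hD+hD\cdot\mathbf b+\mathbf c$ with real coefficients, so that $\mathbf A-I$ and $\mathbf b$ are $o(1)$. The current of $y$ is $\mathbf j=\im(\bar y\mathbf Ah\nabla y)+\mathbf b|y|^2$. For $\psi$ real, Lipschitz, and constant near $B(R_0)$ and near infinity,
\begin{equation}\label{current}
\im\<Py,\psi y\>=h\int\nabla\psi\cdot\mathbf j\,dx .
\end{equation}
Hence, if $(P-z)y=f$, the flux $j_y(r)=\int_{|x|=r}\mathbf j\cdot x/r$ satisfies
\begin{equation}\label{flux}
hj_y(r)=|\im z|\,\|y\|_r^2-\im\<f,\one_{B(r)}y\>.
\end{equation}

\begin{lemma}\label{CT}
Let $\eps>0$ and let $a$ be large enough. Let $\phi$ be real, Lipschitz and constant near infinity.

$i)$ If $\beta>0$, $\phi$ is constant on $B(a)$ and $|\nabla\phi|\leq(1-\eps)\sin\beta$, then, for $y\in\CD$,
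\[
\|e^{\phi/h}y\|\leq C\beta^{-1}\|e^{\phi/h}(P-z)y\|.
\]

$ii)$ If $\beta<\theta\leq\theta_0$ and $|\nabla\phi|\leq\sin t-\eps\theta$, then $L^a_\theta:H^2\to L^2$ is invertible and
\[
\|e^{\phi/h}y\|\leq C\theta^{-1}\|e^{\phi/h}L^a_\theta y\|.
\]
\end{lemma}

\begin{proof}
Put $\omega=e^{\phi/h}$ and $s=\sup|\nabla\phi|$. For $i)$, let $f=(P-z)y$. We apply \eqref{agmon} with the weight $\chi_a\omega$. Since $\cos2\beta+s^2\leq\cos^2\beta$, we get
\[
\|h\nabla(\chi_a\omega y)\|\leq(\cos\beta+o(1))\|\omega y\|+C\|\omega f\|.
\]
Now use \eqref{current} with $\psi=\omega^2$, noting that $\omega\im(\bar y\mathbf A\nabla y)=\im(\bar y\mathbf A\nabla(\omega y))$. This yields
\[
2\sin\beta\cos\beta\,\|\omega y\|^2\leq2s(\cos\beta+o(1))\|\omega y\|^2+C\|\omega f\|\|\omega y\|,
\]
and $i)$ follows. For $ii)$, let $f=L_\theta^ay$. The non-symmetric term $\chi_a(V_\theta-V_0)\chi_a$ has coefficients $\theta\,o(1)$, so the same computation gives
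\[
2\sin t\cos t\,\|\omega y\|^2\leq\big(2s\cos t+\theta\,o(1)\big)\|\omega y\|^2+C\|\omega f\|\|\omega y\|.
\]
This proves the estimate. With $\phi=0$ it also holds for the adjoint, which gives the invertibility.
\end{proof}

It follows that every global solution grows at least at the rate $(1-\eps)\gamma$.

\begin{lemma}\label{mingrowth}
Let $\eps>0$, $a<b$ and $R\leq b$, with $a$ and $R$ large enough. If $\gamma\geq1$ and $w\in\CD_{\rm loc}$ solves $(P-z)w=0$, then
\[
\|w\|_R\leq Ce^{-(1-\eps)(b-R)\gamma}\|w\|_{a,b}.
\]
\end{lemma}

\begin{proof}
Let $d=\min(1,b-a)/\gamma$. Take $\chi$ equal to $1$ on $B(b-2d/3)$ and supported in $B(b-d/3)$, with $|\partial^\alpha\chi|\leq C\gamma^{|\alpha|}$. Since $h\gamma\leq\beta$, \eqref{agmon} gives $\|[P,\chi]w\|\leq C\beta\|w\|_{b-d,b}$. Applying Lemma \ref{CT} $i)$ to $\chi w$, with $\phi=-(1-\eps)\sin\beta\,(\min(r,b)-R)_+$, we obtain the stated bound for $\|\chi w\|_R$. The term $\|(1-\chi)w\|_R$ is at most $\|w\|_{a,b}$, and it vanishes unless $(b-R)\gamma\leq1$.
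\end{proof}

We will also need transposition. Conjugating $P$ by an antiunitary involution which is complex conjugation outside $B(R_0)$ gives an operator $\bar P$ satisfying the same hypotheses. Its resolvent, and the continuation of its resolvent, are the transposes of those of $P$. Thus every estimate concerning the left cut-off has a counterpart for the right cut-off.

\section{Continuation of solutions}\label{s3}

We use the deformation lemma of Sj\"ostrand and Zworski \cite[Lemma 3.1]{SZ}. It says that a solution of $(Q-z)u=0$ on a maximally totally real manifold continues holomorphically along any compactly supported deformation, by such manifolds, on which $Q$ is holomorphic and elliptic.

We apply it to the deformations of $e^{i\theta'}\R^n$ given by
\[
x\longmapsto e^{i\theta'}e^{is\chi(\ln(r/\rho))((\theta-\theta')I+\sigma J)}x,\qquad0\leq s\leq1,
\]
where $\chi\in C_0^\infty(\R;[0,1])$ equals $1$ on a long interval and $\chi'$ is small. Ellipticity is preserved if $\rho$ is large. So, for any $K'>1$, there is $K$ such that a solution $u_{\theta'}$ of $L_{\theta'}u_{\theta'}=0$ in $\CC_{\rho/K,K\rho}$ determines all the $u_{\theta,\sigma}$ in $\CC_{\rho/K',K'\rho}$. The next lemma is a quantitative form of this statement.

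\begin{lemma}\label{mono}
There is $K>8$, depending only on $\theta_0$, with the following property. Let $\rho$ be large and let $L_{\theta'}u_{\theta'}=0$ in $\CC_{\rho/K,K\rho}$. If $\pm(\theta-\theta')\geq0$ and $|\sigma|\leq\eta|\theta-\theta'|$, with $\eta\geq0$ small, then
\[
\sum_{|\alpha|\leq2}\big\|e^{\mp r\sin(\theta-\beta)/h}(h\partial)^\alpha u_{\theta,\sigma}\big\|_{\rho/6,6\rho}\leq Ce^{(C_*\eta^2+o(1))|\theta-\theta'|\rho/h}\big\|e^{\mp r\sin(\theta'-\beta)/h}u_{\theta'}\big\|_{\rho/K,K\rho}.
\]
\end{lemma}

\begin{proof}
By elliptic estimates on balls of radius $h$, it suffices to bound the term $\alpha=0$ on $\CC_{\rho/8,8\rho}$. We treat the upper sign. For the lower sign, replace $\phi$ below by $-\phi$ and let $\theta$ decrease.

Let $\theta$ increase from $\theta'$, with $\sigma=\sigma'(\theta-\theta')$ and $|\sigma'|\leq\eta$. Then $y=u_{\theta,\sigma}$ satisfies $\partial_\theta y=iX\cdot\nabla y$, where $X=x+\sigma'Jx$. As $Jx\perp x$, we have $|X|^2\leq(1+\eta^2)r^2$. Put $p=4/\cos\theta_0$, $q=4+p\theta_0$ and
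\[
\phi=r\sin t,\qquad\ell=r\big(q-|\ln(r/\rho)|-p|\theta-\theta'|\big)_+,\qquad\psi=e^{-2\phi/h}(\ell^2\cos t+h\ell).
\]
We choose $K$ so that $y$ is defined near $e^{-q}\rho\leq r\leq e^q\rho$, and we consider $I(\theta)=\int\psi|y|^2dx$. Its derivative is given by
\begin{equation}\label{Ip}
hI'=\int h\partial_\theta\psi\,|y|^2-2\int\psi\im(\bar yX\cdot h\nabla y).
\end{equation}

On $\{\ell>0\}$ we factor $r\psi=\omega\omega_1$, with $\omega=\sqrt re^{-\phi/h}\ell$ and $\omega_1=\sqrt re^{-\phi/h}(\ell\cos t+h)$. Both are set equal to $0$ elsewhere. The last term of \eqref{Ip} is then at most
\[
(1+\eta^2)\|\omega_1y\|^2+\|h\nabla(\omega y)\|^2 .
\]
We have $h|\nabla\omega|\leq\sqrt re^{-\phi/h}\big((|\sin t|+o(1))\ell+h\big)$ and $\cos2t+\sin^2t=\cos^2t$. By \eqref{agmon}, the previous expression is therefore at most
\[
\int_{\ell>0}re^{-2\phi/h}\Big((2\cos^2t+\eta^2+o(1))\ell^2+7h\ell+4h^2\Big)|y|^2 .
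\]
On the other hand, on $\{\ell>0\}$,
\[
h\partial_\theta\psi\leq re^{-2\phi/h}\Big((-2\cos^2t+o(1))\ell^2-ph(2\ell\cos t+h)\Big).
\]
The terms $2\ell^2\cos^2t$ cancel, and the choice of $p$ takes care of the terms containing $h$. Hence $hI'\leq(C_*\eta^2+o(1))\rho I$. To conclude, we integrate this inequality and note that $\ell\geq r$ on $\CC_{\rho/8,8\rho}$.
\end{proof}

The constant $K$ is fixed from now on. A solution $u$ of $(Q-z)u=0$ near infinity is called \emph{outgoing} if $u_\theta$ is in $H^2$ near infinity for all $\theta\in\,]\beta,\theta_0]$. The deformation lemma and the definition of $\CR(z)$ through $P_\theta$ give two standard facts.

\begin{itemize}
\item[(O1)] The functions $\CR(z)f$, for $f\in\CH_{\rm comp}$, are outgoing. So are the resonant states (see \cite[Appendix A]{BP}).
\item[(O2)] Let $z$ not be a resonance and let $u\in\CD_{\rm loc}$ satisfy $(P-z)u=f\in\CH_{\rm comp}$. If $u_\theta$ is in $H^2$ near infinity for one $\theta\in\,]\beta,\theta_0]$, then $u=\CR(z)f$.
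\end{itemize}

For $\beta>0$ we denote by $G$ the bounded inverse of $P-z$ on $\CH$. It is different from $\CR(z)$, and $\|G\|\leq|\im z|^{-1}$. Given $\rho$, we put
\[
M_\theta(w)=\big\|e^{r\sin(\theta-\beta)/h}w_\theta\big\|_{\rho/K,K\rho}.
\]

\begin{lemma}\label{ray}
Let $\eps>0$ be small, let $a$ be large enough and let $\rho\geq2K^2a$. Suppose that $(Q-z)w=0$ for $r>a$.

$i)$ If $w$ is outgoing and $\max(h,(1+\eps)\beta)\leq\theta\leq\theta_0$, then
\[
M_\theta(w)\leq Ce^{C_*(a+\eps\rho)\theta/h}\|w\|_{a,K^2a}.
\]

$ii)$ Let $\gamma\geq1$ and $\theta=(1+\eps)\beta$. If $w+Gf$ is outgoing, where $f$ is supported in $B(R')$ and $\rho\leq R'\leq2\rho$, then
\[
M_\theta(w)\leq Ce^{C_*(a+\eps\rho)\gamma}\big(\|w\|_{a,K^2a}+\beta^{-1}e^{\gamma R'}\|f\|\big).
\]
\end{lemma}

\begin{proof}
In both cases $s=\sin t-\eps\theta/4$ is nonnegative. Let $\chi$ vanish on $B(Ka)$ and equal $1$ outside $B(2Ka)$. Lemma \ref{mono}, used with $\theta'=0$ and the radius $Ka$, gives
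\begin{equation}\label{inner}
\|[L_\theta,\chi]w_\theta\|\leq Che^{C_*a\theta/h}\|w\|_{a,K^2a}.
\end{equation}
For $i)$, we apply Lemma \ref{CT} $ii)$ to $\chi w_\theta$ with $\phi=s\min(r,K\rho)$, and we use $h\leq\theta$.

For $ii)$, let $v=Gf$ and $\rho_1=2K\rho$. Lemma \ref{CT} $i)$, with $\phi=(1-\eps)\sin\beta\,(\min(r,K\rho_1)-R')_+$, gives
\[
\|e^{\gamma r}v\|_{2\rho,K\rho_1}\leq C\beta^{-1}e^{\gamma R'+C_*\eps\rho\gamma}\|f\|.
\]
Let $\chi_1$ vanish on $B(\rho_1)$ and equal $1$ outside $B(2\rho_1)$. We use Lemma \ref{mono} with $\theta'=0$ and the radius $\rho_1$. Since $t=\eps\beta$, it shows that
\begin{equation}\label{outer}
\|[L_\theta,\chi_1]v_\theta\|\leq Ch\beta^{-1}e^{\gamma R'+C_*\eps\rho\gamma}\|f\|.
\end{equation}
The function $\chi w_\theta+\chi_1v_\theta$ is in $H^2(\R^n)$ because $w+v$ is outgoing, and it equals $w_\theta$ on $\CC_{\rho/K,K\rho}$. We apply Lemma \ref{CT} $ii)$ to it with $\phi=0$, and we conclude by \eqref{inner} and \eqref{outer}.
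\end{proof}

\section{A radiation condition}\label{s4}

In the next statement it is essential that $c$ does not depend on $\theta$.

\begin{proposition}\label{rad}
For every $\eps>0$ there is $c>0$ such that the following holds for $\rho$ large enough. Let $(Q-z)w=0$ in $\CC_{\rho/K^2,K^2\rho}$ and let $h\leq\theta\leq\theta_0$. Then, for $\rho\leq r\leq2\rho$,
\begin{gather}
\Big[h\nabla w-i\sqrt z\,\frac xr\,w\Big]_r\leq\eps[w]_r+\CE(r),\label{som}\\
\big|j_w(r)-\cos\beta\,[w]_r^2\big|\leq\eps\cos\beta\,[w]_r^2+\CE(r)^2,\label{fm}
\end{gather}
with a function $\CE\geq0$ such that
\begin{equation}\label{rest}
\|e^{-\gamma r}\CE\|_{L^2(\rho,2\rho)}\leq Ce^{-c\theta\rho/h}M_\theta(w).
\end{equation}
\end{proposition}

\begin{proof}
Since $\re\sqrt z=\cos\beta$, \eqref{fm} follows from \eqref{som} with a smaller $\eps$, after multiplying $\CE$ by a constant. To prove \eqref{som}, we fix a small $\eta>0$ and take $\rho$ so large that all the $o(1)$ are at most $\eta^2$ and that $\eta\rho\geq2$. Let $\sigma=\eta\theta/2$. For $0\leq\vartheta\leq\theta/2$ and $\sigma_1\in\{0,\pm\sigma\}$, Lemma \ref{mono} with the lower sign gives
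\begin{equation}\label{spiral}
\sum_{|\alpha|\leq1}\big\|e^{r\sin(\vartheta-\beta)/h}(h\partial)^\alpha w_{\vartheta,\sigma_1}\big\|_{\rho,2\rho}\leq Ce^{C_1\eta^2\theta\rho/h}M_\theta(w),
\end{equation}
where $C_1$ is a constant of type $C_*$. In the rest of the proof, $y=w_\vartheta$ and $t=\vartheta-\beta$.

\smallskip
\emph{Step 1: tangential derivatives.} The operator $Z_J=\frac h{i\rho}Jx\cdot\nabla$ is self-adjoint on each sphere. Continuing analytically the group of rotations that it generates, we get $e^{\mp\sigma\rho Z_J/h}y=w_{\vartheta,\pm\sigma}$. As $\sigma\rho/h\geq1$, the spectral theorem yields, for $\lambda>0$ and $m=1,2$,
\[
[Z_J^my]_r\leq\lambda^m[y]_r+Ce^{-\lambda\sigma\rho/2h}\big([w_{\vartheta,\sigma}]_r+[w_{\vartheta,-\sigma}]_r\big).
\]
The same holds for $h\partial_ry$. We choose $\lambda=4(C_1+1)\eta$. By \eqref{spiral} and the inequality $\sin t\geq-\sin\beta$, the remainders are bounded by a function $\CE_\vartheta(r)$ satisfying
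\begin{equation}\label{Et}
\|e^{-\gamma r}\CE_\vartheta\|_{L^2(\rho,2\rho)}\leq Ce^{-\eta^2\theta\rho/h}M_\theta(w).
\end{equation}
The sum of the $Z_J^2$ is $-(h/\rho)^2$ times the Laplacian of the unit sphere, and so it controls all second order tangential derivatives. Thus the tangential part of $h\nabla y$ has norm at most $C_*\eta[y]_r+C\CE_\vartheta(r)$. Writing $L_\vartheta y=0$ in polar coordinates, we also find that $y_0=h^2\partial_r^2y+e^{2it}y$ satisfies
\begin{equation}\label{ode}
[y_0]_r\leq C_*\eta\big([y]_r+[h\partial_ry]_r\big)+C\CE_\vartheta(r).
\end{equation}

\smallskip
\emph{Step 2: the radial derivative.} Put $y_\pm=h\partial_ry\pm ie^{it}y$. From $\partial_\vartheta y=ir\partial_ry$ we get
\[
\partial_\vartheta y_\pm=iy_\pm\mp\frac rhe^{it}y_\pm+i\frac rhy_0 .
\]
For fixed $r$, the function $Y(\vartheta)=[y_-]_r-\sqrt\eta\,[y_+]_r$ is Lipschitz. By \eqref{ode}, for $\eta$ small and almost every $\vartheta$,
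\[
\frac hrY'\geq\cos\theta_0\big([y_-]_r+\sqrt\eta\,[y_+]_r\big)-2[y_0]_r\geq-C\CE_\vartheta(r).
\]
Therefore
\[
Y(0)\leq[y_-]_r\big|_{\vartheta=\theta/2}+C\frac\rho h\int_0^{\theta/2}\CE_\vartheta(r)\,d\vartheta .
\]
Both terms on the right satisfy \eqref{rest} with $c=\eta^2/2$. For the second one this follows from \eqref{Et}. For the first one we use \eqref{spiral} and the inequality $\sin(\theta/2-\beta)+\sin\beta\geq\frac\theta2\cos\theta_0$.

At $\vartheta=0$ we have $y_-=h\partial_rw-i\sqrt z\,w$ and $[y_+]_r\leq[y_-]_r+2[w]_r$. Hence $[y_-]_r\leq4\sqrt\eta\,[w]_r+\CE(r)$, with $\CE$ as in \eqref{rest}. Together with Step 1, this proves \eqref{som}.
\end{proof}

We draw two consequences. The first one concerns bounded values of $\gamma$.

\begin{corollary}\label{near}
There are $c>0$ and arbitrarily large $a_1$ such that the following holds for $a$ large enough, $b>a$ and $\gamma\leq\gamma_0$. If $u$ is an outgoing solution in $r>a_1$, then, for $a\leq r\leq b$,
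\[
[u]_r^2+[h\nabla u]_r^2\leq Cj_u(r)+\CE(r)^2,\qquad\text{with}\quad\|\CE\|_{L^2(a,b)}\leq Ce^{-ca/h}\|u\|_{a_1,a}.
\]
\end{corollary}

\begin{proof}
We use Proposition \ref{rad} with $\eps=1/2$, $\theta=\theta_0$ and $\rho=2^ma$, $m=0,1,\dots$. Call $c'$ the resulting constant. We estimate $M_{\theta_0}(u)$ by Lemma \ref{ray} $i)$, with inner radius $a_1$ and with a parameter $\eps_1$ in place of $\eps$. Choosing successively $\eps_1$, $a_1$ and $a$, we can arrange that $C_*(a_1+\eps_1\rho)\leq c'\rho/2$ for all $\rho\geq a$.
\end{proof}

The second one is a counterpart of Lemma \ref{mingrowth}.

\begin{corollary}\label{maxgrowth}
For every $\eps>0$ there is $c>0$ such that the following holds for $\rho$ large enough and $\gamma\geq1$. Let $b,R,R'\in[\rho,2\rho]$ with $b\leq R$, and let $f$ be supported in $B(R')$. If $w\in\CD_{\rm loc}$ solves $(P-z)w=0$ and $w+Gf$ is outgoing, then
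\[
\|w\|_R\leq Ce^{(1+\eps)(R-b)\gamma}\big(\|w\|_b+\beta^{-1}e^{(b+R'-c\rho)\gamma}\|f\|\big).
\]
\end{corollary}

\begin{proof}
Let $F(r)=\|w\|_r^2$. Then $F'=[w]_r^2$, and $j_w=2\gamma\cos\beta\,F$ by \eqref{flux}. We use \eqref{fm} with $\eps/(1+\eps)$ in place of $\eps$, and we call $c'$ the corresponding constant. This gives $F'\leq2(1+\eps)\gamma F+C\CE^2$, whence
\[
\|w\|_R\leq e^{(1+\eps)(R-b)\gamma}\big(\|w\|_b+Ce^{b\gamma}\|e^{-\gamma r}\CE\|_{L^2(\rho,2\rho)}\big).
\]
We take $\theta=(1+\eps_1)\beta$, so that $\theta/h\geq\gamma$. For $a$ large depending on $\eps_1$, \eqref{rest} and Lemma \ref{ray} $ii)$ give
\[
e^{b\gamma}\|e^{-\gamma r}\CE\|_{L^2(\rho,2\rho)}\leq Ce^{(C_*(a+\eps_1\rho)-c'\rho)\gamma}\big(e^{b\gamma}\|w\|_{K^2a}+\beta^{-1}e^{(b+R')\gamma}\|f\|\big).
\]
Moreover, $e^{b\gamma}\|w\|_{K^2a}\leq Ce^{C_*(a+\eps_1\rho)\gamma}\|w\|_b$ by Lemma \ref{mingrowth}. Since $c'$ is independent of $\eps_1$, we obtain the result with $c=c'/2$ by choosing first $\eps_1$ small, then $a$, and finally $\rho$ large.
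\end{proof}

\section{Proof of Proposition \ref{ext}}\label{s5}

For bounded $\gamma$ we rely on Theorems 1.1, 1.2, 1.7 and Proposition 1.5 of \cite{BP}. They give $a_0$ such that, for $R,R'>a_0$, $a_0<a<b$, any $\gamma_0$, $\gamma\leq\gamma_0$ and $h$ small,
\begin{equation}\label{old}
N_{R'}\leq CN_R,\qquad\gamma N_R\leq CN_{a,b},\qquad N_{a,b}\geq\frac1{Ch},\qquad\gamma^{1/2}\|u\|_R\leq C\|u\|_{a,b}.
\end{equation}
Here $z$ is not a resonance in the first three inequalities, and $u$ is a resonant state in the last one. We also use \cite[Lemma 2.1]{BP}. It provides a self-adjoint operator $Q^\sharp$ on $\R^n$, equal to $Q$ outside a fixed ball, whose continued resolvent $\CR^\sharp(z)$ satisfies $\|\varphi\CR^\sharp(z)\varphi\|_{L^2\to H^2_h}\leq C/h$ for $\gamma\leq\gamma_0$ and $\varphi\in C_0^\infty(\R^n)$. The spaces $H^m_h$ are the semiclassical Sobolev spaces.

Take $a_1$ as in Corollary \ref{near}, and $\chi_1,\chi_2\in C_0^\infty(B(a_1))$. We require that $\chi_1=1$ near $B(R_0)$ and near the ball where $Q^\sharp$ differs from $Q$, and that $\chi_2=1$ near the support of $\chi_1$. Let $U$ be either $B(b)$ or $\CC_{a,b}$, let $f=\one_Uf$, and let $u=\CR(z)f$. By analytic continuation from $\im z>0$, we have $u=u_1+u_2$ with
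\[
u_1=(1-\chi_1)\CR^\sharp(z)(1-\chi_2)f,\qquad u_2=\CR(z)\big(\chi_2f+[Q,\chi_1]\CR^\sharp(z)(1-\chi_2)f\big).
\]
Here $\|u_1\|_{H^1_h(B(b))}\leq C\|f\|/h$, and $u_2$ is an outgoing solution in $r>a_1$. With $H^1_h$ norms taken on $\CC_{a,b}$, Corollary \ref{near} gives
\[
\|u_2\|_{H^1_h}^2\leq C\int_a^bj_u(r)\,dr+C\|u_1\|_{H^1_h}\big(\|u_1\|_{H^1_h}+\|u_2\|_{H^1_h}\big)+Ce^{-ca/h}\|u_2\|_a^2 ,
\]
where the middle term accounts for $j_{u_2}-j_u$. Put $\widetilde\gamma=\gamma+e^{-ca/h}$. Using \eqref{flux} for $j_u$, we deduce that
\begin{equation}\label{key}
\|u\|_{a,b}^2\leq C\big(\widetilde\gamma\|u\|_b^2+h^{-1}\|f\|\|\one_Uu\|+h^{-2}\|f\|^2\big).
\end{equation}

We first take $U=B(b)$ and apply \eqref{key} to $\bar P$. After transposition,
\[
\|\one_{B(b)}\CR(z)\one_{\CC_{a,b}}\|^2\leq C\big(\widetilde\gamma N_b^2+h^{-1}N_b+h^{-2}\big).
\]
We then take $U=\CC_{a,b}$ in \eqref{key} and insert this bound. It follows that
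\[
N_{a,b}^2\leq C\big(\widetilde\gamma^2N_b^2+\widetilde\gamma h^{-1}N_b+h^{-1}N_{a,b}+h^{-2}\big).
\]
Hence $N_{a,b}\leq C(\widetilde\gamma N_b+h^{-1})$. Since $N_b\leq CN_R$ by \eqref{old}, the proposition is proved.

\section{Proof of Proposition \ref{low}}\label{s6}

A quasimode only gives $N_R\gtrsim(h+|\im z|)^{-1}$, which does not distinguish $\CR(z)$ from $G$. We need the following stronger bound.

\begin{lemma}\label{seed}
There are $R_2,\gamma_0,C>0$ such that $N_{R_2}(z)\geq1/(Ch)$ whenever $z$ is not a resonance and $\gamma\geq\gamma_0$.
\end{lemma}

\begin{proof}
We construct an outgoing solution which decays slowly along a ray just above $\arg r=\beta$, and we then show that it grows on the real axis. Fix $0<\nu\leq1/2$ with $(1+2\nu)\theta_1\leq\theta_0$. We choose first $T$ large and then $a$ large, and we set
\[
\rho=Ta,\qquad t=\beta/T^2,\qquad\theta=\beta+t,\qquad\tau=32t/a,\qquad\phi=\tau r^2/2 .
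\]
Note that $\tau r\leq64\beta/T$ on $B(2\rho)$.

\smallskip
\emph{Step 1: a Carleman estimate.} We claim that
\begin{equation}\label{carl}
h\gamma^{1/2}\|e^{\phi/h}y\|\leq C\|e^{\phi/h}L^a_\theta y\|\qquad\text{for }y\in H^2\text{ supported in }B(2\rho).
\end{equation}
This is H\"ormander's commutator argument for a convex weight, with attention paid to the size of $\tau$. Write $e^{\phi/h}L^a_\theta e^{-\phi/h}=\CA+i\CB$, where
\[
\CA=-h^2\Delta-\tau^2r^2-\cos2t+\CA_1,\qquad\CB=\tau(x\cdot hD+hD\cdot x)-\sin2t+\beta\CB_1 .
\]
The operators $\CA_1$ and $\CB_1$ are symmetric and of order two. On $B(2\rho)$ their coefficients are $o(1)$ as $a\to\infty$ with $T$ fixed, and each derivative gains a factor $1/a$. Since $\beta/a=T^2\tau/32$, we have
\[
i[\CA,\CB]=4h\tau\big(-h^2\Delta+\tau^2r^2+\CA_2\big),
\]
where $\CA_2$ has order three and coefficients $o(1)$. Moreover, $\|y\|_{H^2_h}\leq C_*(\|\CA y\|+\|y\|)$, and $-h^2\Delta+\tau^2r^2\geq\CA+\cos2t-\CA_1$. For $y\in C_0^\infty(B(2\rho))$, it follows that
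\[
\|(\CA+i\CB)y\|^2\geq\|\CA y\|^2+\<i[\CA,\CB]y,y\>\geq\|\CA y\|^2+4h\tau\Big(\frac12\|y\|^2-C_*\|\CA y\|^2\Big)\geq2h\tau\|y\|^2 .
\]
As $h\tau$ is comparable to $h^2\gamma$, this proves \eqref{carl}.

\smallskip
\emph{Step 2: a slowly decaying solution.} Let $e_0=\exp(ie^{it}x_1/h)$ and $f=\one_{B(a/8)}\overline{e_0}$. By Lemma \ref{CT} $ii)$, $y=(L^a_\theta)^{-1}f$ is well defined and $\|y\|\leq C\|f\|/\beta\leq C\|f\|/h$. In $B(a/2)$ we have $L^a_\theta=-h^2\Delta-e^{2it}$ and $L^a_\theta e_0=0$. So, if $\chi_0\in C_0^\infty(B(a/2))$ equals $1$ on $B(a/4)$,
\[
\|f\|^2=\int y\,[-h^2\Delta,\chi_0]e_0\,dx\leq Che^{at/2h}\|y\|_{a/4,a/2}.
\]
By symmetry, $\|f\|^2$ is at least the volume of $B(a/8)$. Since $\phi=at/4$ at $r=a/8$ and $\phi=at$ at $r=a/4$, we get
\begin{equation}\label{src}
\|f\|\leq\|e^{\phi/h}f\|\leq Ch\|e^{\phi/h}y\|_{a/4,a/2}.
\end{equation}
We now apply \eqref{carl} to $\chi y$, where $\chi\in C_0^\infty(B(5\rho/3))$ equals $1$ on $B(4\rho/3)$. For $\gamma\geq\gamma_0$ large, \eqref{src} allows us to absorb the contribution of $f$. Since $\phi\leq64\beta\rho/T$ on $B(2\rho)$, we obtain
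\[
\|y\|\leq C\|e^{\phi/h}y\|_{a/4,a/2}\leq Ce^{C_*\rho\gamma/T}\|y\|_{\rho,2\rho}.
\]
From now on we normalize $y$ by $\|y\|=1$.

\smallskip
\emph{Step 3: return to the real axis.} We have $L_\theta y=0$ for $r>a$. By Lemma \ref{mono}, $y=u_\theta$, where $u$ solves $(Q-z)u=0$ for $r>Ka$ and has $H^1_h$ norm at most $Ce^{C_*a\gamma}$ on $\CC_{Ka,K^3a}$. Let $\chi_1$ vanish near $B(Ka)$ and equal $1$ outside $B(2Ka)$. By (O2),
\begin{equation}\label{fprime}
\chi_1u=\CR(z)f',\qquad f'=[Q,\chi_1]u,\qquad\|f'\|\leq Che^{C_*\rho\gamma/T}.
\end{equation}
In particular, $u$ is outgoing. Let $\theta_*=(1+2\nu)\beta$. We apply Lemma \ref{ray} $i)$ with the angle $\theta_*$, the inner radius $Ka$ and $\eps=1/T$, and then Lemma \ref{mono} with the lower sign. This gives
\[
\big\|e^{r\sin(\vartheta-\beta)/h}u_\vartheta\big\|_{\rho/6,6\rho}\leq Ce^{C_*\rho\gamma/T}\qquad\text{for }0\leq\vartheta\leq\theta_* .
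\]

Consider the function
\[
\Phi(\zeta)=\ln\big\|e^{-i\sqrt z\,e^\zeta r/h}u(e^\zeta x)\big\|_{\rho,2\rho},
\]
which is subharmonic near the square $|\re\zeta|\leq\theta_*/2$, $0\leq\im\zeta\leq\theta_*$. We have just shown that $\Phi\leq C+C_*\rho\gamma/T$ on this square, and Step 2 gives $\Phi(i\theta)\geq-C-C_*\rho\gamma/T$. Since $\theta/\theta_*\leq(1+\nu)/(1+2\nu)$, the harmonic measure of the bottom side, seen from $i\theta$, is bounded below in terms of $\nu$ only. Hence $\Phi(s)\geq-C-C_*\rho\gamma/T$ for some $s\in[-1,1]$. It follows that
\[
\|u\|_{\rho/3,6\rho}\geq C^{-1}e^{(1/3-C_*/T)\rho\gamma}.
\]
For $T$ large, this and \eqref{fprime} prove the lemma with $R_2=6\rho$.
\end{proof}

For $\beta>0$, we introduce
\[
\CS=\CR(z)-G,\qquad S(R,R')=\|\one_{B(R)}\CS\one_{B(R')}\|.
\]
For $f\in\CH_{\rm comp}$, the function $w=\CS f$ solves $(P-z)w=0$, and $w+Gf$ is outgoing. Lemma \ref{mingrowth} therefore applies to the left cut-off of $\CS$ and, by transposition, to the right one.

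Since $\|G\|\leq|\im z|^{-1}\leq C/(h\gamma)$, Lemma \ref{seed} gives $S(R_2,R_2)\geq1/(Ch)$ after increasing $\gamma_0$. Lemma \ref{mingrowth} then shows that, for any $\eps>0$ and all large enough $R$ and $R'$,
\begin{equation}\label{Slow}
S(R,R')\geq C^{-1}h^{-1}e^{(1-\eps)(R+R')\gamma}.
\end{equation}
The same lemma, with $R=b$, gives $S(b,b)\leq C\|\one_{\CC_{a,b}}\CS\one_{\CC_{a,b}}\|$. If we increase $\gamma_0$ once more, depending on $a$, $b$ and $R$, then $|\im z|^{-1}$ is at most half of $S(R,R)$ and at most half of $\|\one_{\CC_{a,b}}\CS\one_{\CC_{a,b}}\|$. Writing $\asymp$ for an equivalence up to constants $C$, we conclude that
\begin{equation}\label{equiv}
N_R+|\im z|^{-1}\asymp S(R,R)\qquad\text{and}\qquad N_{a,b}\asymp S(b,b)\qquad\text{for }\gamma\geq\gamma_0 .
\end{equation}
Proposition \ref{low} follows from \eqref{Slow} and \eqref{equiv} when $\gamma\geq\gamma_0$, and from \eqref{old} when $\gamma\leq\gamma_0$.

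\section{Proof of Theorem \ref{main}}\label{s7}

Let $\gamma_0$ be as in \eqref{equiv}. The radius $a_0$ in \eqref{old} and in Proposition \ref{ext} does not depend on $\gamma_0$.

Assume first that $0<\gamma\leq\gamma_0$. The exponentials in the theorem are then bounded above and below, and $1+\gamma^{-1}\asymp\gamma^{-1}\asymp h/|\im z|$. The second and third inequalities of \eqref{old} give \eqref{upper}. If $|\im z|\geq e^{-ca/h}$, then $e^{-ca/h}\leq C\gamma$, and \eqref{lower} is Proposition \ref{ext} divided by $\gamma$.

Assume now that $\gamma\geq\gamma_0$. By \eqref{equiv}, and after renaming $\eps$, it suffices to prove that
\begin{equation}\label{law}
C^{-1}e^{2(1-\eps)(R-b)\gamma}\leq\frac{S(R,R)}{S(b,b)}\leq Ce^{2(1+\eps)(R-b)\gamma}\qquad\text{for }a_0<b\leq R .
\end{equation}
The case $R<b$ follows by exchanging the two radii. The first inequality is Lemma \ref{mingrowth}, applied to both cut-offs.

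For the second inequality we may assume that $R\leq2b$, since the general case follows in finitely many steps. We apply Corollary \ref{maxgrowth} to $w=\CS f$, with $\rho=b$. For $b\leq R'\leq2b$, it gives
\[
S(R,R')\leq Ce^{(1+\eps)(R-b)\gamma}\big(S(b,R')+h^{-1}e^{(b+R'-cb)\gamma}\big).
\]
By \eqref{Slow}, used with $c/3$ in place of $\eps$, the last term is at most $CS(b,R')$ when $a_0$ is large enough. Thus
\[
S(R,R')\leq Ce^{(1+\eps)(R-b)\gamma}S(b,R').
\]
We use this inequality with $R'=R$, and then its transposed version with $R'=b$. We obtain
\[
S(R,R)\leq Ce^{(1+\eps)(R-b)\gamma}S(b,R)\leq Ce^{2(1+\eps)(R-b)\gamma}S(b,b).
\]
This proves \eqref{law}, and the theorem follows.

\section{Estimates for the resonant states}\label{s8}

We prove Theorem \ref{states}. By (O1), $u$ is an outgoing solution of $(P-z)u=0$.

Suppose that $\gamma\geq1$. Lemma \ref{mingrowth} gives $\|u\|_{a,b}\asymp\|u\|_b$. The same lemma and Corollary \ref{maxgrowth} with $f=0$, iterated if necessary, give for $a_0<b\leq R$
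\[
C^{-1}e^{(1-\eps)(R-b)\gamma}\|u\|_b\leq\|u\|_R\leq Ce^{(1+\eps)(R-b)\gamma}\|u\|_b .
\]
Exchanging the radii when $R<b$, we obtain both inequalities of the theorem.

Suppose that $\gamma\leq1$. The upper bound is the last inequality of \eqref{old}. For the lower bound, put $F(r)=\|u\|_r^2$. Corollary \ref{near} and \eqref{flux} give
\begin{equation}\label{gron}
F'(r)\leq C\gamma F(r)+\CE(r)^2 .
\end{equation}
Integrating over $[a,b]$ and using $|\im z|\geq e^{-ca/h}$, we find that $\|u\|_{a,b}^2\leq C\gamma\|u\|_b^2$. It remains to check that $\|u\|_b\leq C\|u\|_R$, which is clear if $R\geq b$. If $R<b$, we use \eqref{gron} on $[R,b]$, where $\|\CE\|_{L^2(R,b)}\leq C\|u\|_R$, and we apply Gronwall's lemma. The proof is complete.

\section{Scattering by obstacles}\label{s9}

Let $\Delta_D$ be the Dirichlet Laplacian outside a smooth bounded obstacle in $\R^n$, $n\geq2$, whose exterior is connected. We denote by $\mathbf N_R(\lambda)$ and $\mathbf N_{a,b}(\lambda)$ the norms of the continuation of $(-\Delta_D-\lambda^2)^{-1}$, truncated on $B(R)$ and on $\CC_{a,b}$ respectively.

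We take $h=|\lambda|^{-1}$, $P=-h^2\Delta_D$ and $z=h^2\lambda^2$. Then $\gamma=|\im\lambda|$, and any $\theta_0<\pi/2$ is allowed. The hypothesis of Remark \ref{rem} $i)$ holds by Burq's theorem \cite{Bu98}. Theorem \ref{main} therefore gives the following estimate, in which no strip along the real axis is excluded.

\begin{theorem}
Let $0<\theta_1<\pi/2$ and $\eps>0$. There is $a_0$ such that, for all $a_0<a<b$ and $R>a_0$, there is $C>0$ with
\[
\frac1Ce^{-\eps|R-b||\im\lambda|}\leq\frac{\mathbf N_R(\lambda)+|\lambda|^{-1}|\im\lambda|^{-1}}{\big(1+|\im\lambda|^{-1}\big)e^{2(R-b)|\im\lambda|}\,\mathbf N_{a,b}(\lambda)}\leq Ce^{\eps|R-b||\im\lambda|},
\]
whenever $|\lambda|\geq C$, $-\theta_1\leq\arg\lambda<0$ and $\lambda$ is not a resonance.
\end{theorem}

\end{document}
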